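\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\cc{{\mathbb C}}\def\rr{{\mathbb R}}\def\pp{{\mathbb P}}
\def\zz{{\mathbb Z}}\def\qq{{\mathbb Q}}
\def\one{{\mathbf 1}}\def\bg{{\mathbf g}}
\def\cE{{\mathcal E}}\def\cP{{\mathcal P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{Descent of abelian covers of the line to their field of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve need not be definable over its field of moduli; for the extension $\cc/\rr$ the exceptions are the pseudoreal curves.
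Artebani, Quispe and Reyes proved that a curve $X$ is definable over its field of moduli if $X/Z(\Aut(X))$ has genus zero and $\Aut(X)$ is not abelian.
We replace this by a necessary and sufficient condition, which holds in every characteristic and allows any characteristic abelian subgroup in place of the center.
For tame abelian automorphism groups with quotient of genus zero, we then determine exactly which generating vectors force definability: they are the vectors of vertex degrees of invariant weighted graphs of total weight zero.
Finally, when $X/Z(\Aut(X))$ has positive genus, we give restrictions on $\Aut(X)/Z(\Aut(X))$ and show with NEC groups that they are sharp.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a field of characteristic $p\ge0$ with separable closure $F$, let $X$ be a curve of genus at least two over $F$, and put $G=\Aut(X)$.
The \emph{field of moduli} of $X$ is the fixed field of the group of those $\sigma\in\Gal(F/K)$ with $X^\sigma\cong X$.
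We say that $X$ \emph{descends} if it has a model over this field.
A complex curve with field of moduli $\rr$ which does not descend is called \emph{pseudoreal}.
There is no loss in assuming that $K$ is perfect and equal to the field of moduli (see \S1.1).
By D\`ebes and Emsalem \cite{DE}, the quotient $X/G$ then has a canonical model $B$ over $K$.

Much of the literature concerns a distinguished subgroup $H\subseteq G$ such that $X/H$ has genus zero.
Huggins \cite{Hu} proved that a hyperelliptic curve descends if its reduced automorphism group is not cyclic.
Kontogeorgis \cite{Ko} and Hidalgo and Quispe \cite{HQ} treated other subgroups $H$.
Artebani, Quispe and Reyes \cite[Theorem 1]{AQR} treated $H=Z(G)$, for $K$ infinite and perfect with $p\ne2$: if $G$ is not abelian, then $X$ descends.
Bresciani \cite[\S2]{Br} later showed that the mechanism behind these results works over any field, and that a cyclic quotient of even order obstructs descent when $B(K)=\emptyset$.

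These theorems do not settle the case when $G/H$ is cyclic, which for $H=Z(G)$ means that $G$ is abelian.
That case was solved for hyperelliptic curves by Lercier, Ritzenthaler and Sijsling \cite{LRS}.
The generic hyperelliptic curve and the generic curve $y^n=f(x)$ are treated in \cite{GV} and \cite{KMR}.
For other curves there are sufficient conditions, in terms of the signature \cite{AQ,HS} or of linear representations of $G$ \cite{BVY}.

Our aim is to solve this remaining case for every abelian $H$.
Section 1 computes the obstruction.
Let $A$ be the largest abelian quotient of $G$ of order prime to $p$, written additively.
Let $g_1,\dots,g_r\in A$ be the local monodromies at the branch points of $X\to X/G$.
We call $\bg=(g_1,\dots,g_r)$ the \emph{generating vector} of $X$.
The lattice
\[
L=\{x\in\zz^r:\ x_1g_1+\dots+x_rg_r=0\}
\]
contains $\one=(1,\dots,1)$ and is stable under the action of $\Gamma=\Gal(F/K)$ on the branch points.

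\begin{introthm}[Theorem \ref{main}]
Suppose that $G$ has a characteristic abelian subgroup $H$, for instance $Z(G)$, such that $X/H$ has genus zero.
Let $[B]\in H^2(\Gamma,F^*)$ be the Brauer class of the conic $B$.
Then $X$ descends if and only if
\[
\one\otimes[B]=0\quad\text{in }H^2(\Gamma,L\otimes F^*).
\]
\end{introthm}

As an application, Corollary \ref{super} extends the criterion of \cite{LRS} to the curves $y^n=f(x)$.

Section 2 decides when descent can be read from the generating vector alone.
Let $W$ be the group of permutations $w\in S_r$ such that $g_i\mapsto g_{w(i)}$ defines an automorphism of $A$, also denoted by $w$.
Call $\bg$ \emph{balanced} if there is a symmetric matrix $(c_{ij})$ with entries in $A$ such that
\[
c_{w(i)w(j)}=w\,c_{ij}\quad(w\in W),\qquad
2c_{ii}+\sum_{j\ne i}c_{ij}=g_i,\qquad
\sum_{i\le j}c_{ij}=0 .
\]

\begin{introthm}[Theorem \ref{class}]
Suppose that $X/Z(G)$ has genus zero.
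\begin{enumerate}
\item If $G$ is not abelian, or $p=2$, or $\bg$ is balanced, then $X$ descends.
\item If $G$ is abelian of order prime to $p$ and $\bg$ is not balanced, then over some extension of $F$ there is a curve which does not descend and has the same genus, automorphism group and generating vector as $X$.
\end{enumerate}
\end{introthm}

Pseudoreal curves do not detect this dichotomy.
Example \ref{67} gives an unbalanced vector for which there is no obstruction over $\rr$ or over any $\ell$-adic field.

Section 3 allows $X/Z(G)$ to have any genus.
Here we obtain sharp conditions on the group, but not a criterion for each individual curve.

\begin{introthm}[Theorems \ref{bound} and \ref{sharp}]
Suppose that $X$ does not descend. Let $\gamma$ be the genus of $X/Z(G)$ and $Q=G/Z(G)$.
\begin{enumerate}
\item If $\gamma=1$, then $Q$ is $C_a\times C_a$ with $a\geq 1$, or $(C_a\times C_b)\rtimes C_2$ with $ab>1$ and $C_2$ acting by inversion.
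\item If $\gamma\ge2$ and $|Q|$ is prime to $p$, then $|Q|\le6(\gamma-1)$.
\end{enumerate}
Pseudoreal curves realize every group in {\rm(1)}, and equality in {\rm(2)} for infinitely many $\gamma$.
\end{introthm}

Obstructions in $H^2$ to the descent of covers go back to D\`ebes and Douai \cite{DD}.
We use Galois modules of units and permutation modules of divisors in the manner of Colliot-Th\'el\`ene and Sansuc \cite{CS}.
The form of Theorem 2 was suggested by the description of negligible classes of degree two due to Merkurjev and Scavia \cite{MS}.

\section{The descent obstruction}

\subsection{Fields of moduli and the canonical model}

Curves are smooth, projective and geometrically connected, and a \emph{conic} is a curve of genus zero.
If $p=0$, every positive integer counts as prime to $p$.
Cohomology is continuous, and a \emph{section} of a surjection of profinite groups is a continuous homomorphism splitting it.

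Let $X$ and $G$ be as in the Introduction.
After enlarging $K$ we may assume that it is the field of moduli \cite[Proposition 2.1]{DE}.
The group $\cE$ of $K$-automorphisms of the field $F(X)$ is then an extension
\begin{equation}\label{ext}
1\longrightarrow G\longrightarrow\cE\longrightarrow\Gamma\longrightarrow1 .
\end{equation}
Its fixed field is the function field of the canonical model $B$, so that $B_F=X/G$ and $\cE=\Gal(F(X)/K(B))$.
By Weil's theorem \cite{We}, $X$ descends if and only if \eqref{ext} has a section.

The scheme of isomorphisms between two curves of genus at least two, over any base, is finite and unramified \cite[Theorem 1.11]{DM}.
Hence \eqref{ext} does not change when $K$ is replaced by its perfect closure.
\emph{In all statements about $X$ we take $K$ perfect and equal to the field of moduli.}

\begin{definition}
A subgroup of $G$ is \emph{invariant} if it is normal in $\cE$.
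\end{definition}

Characteristic subgroups are invariant.
We will use the following standard facts.
\begin{enumerate}
\item[(C1)] The class $[C]\in\Br(K)$ of a conic $C$ satisfies $2[C]=0$, and $C$ has a point over an extension of degree at most two. The class vanishes if and only if $C(K)\ne\emptyset$, if and only if $C$ has a divisor of odd degree. It always vanishes if $K$ is perfect of characteristic two.
\item[(C2)] If $C'\to C$ is a morphism of conics of degree $m$, then $[C]=m[C']$. This is the functoriality of the map ${\rm Pic}(C_F)^\Gamma\to\Br(K)$.
\item[(H)] If a $\Gamma$-lattice $P$ has a basis permuted by $\Gamma$, then $H^1(\Gamma,P\otimes F^*)=0$. This is Hilbert's Theorem 90 with Shapiro's lemma.
\end{enumerate}

\begin{definition}
Let $C$ be a conic over $K$ and let $Y\to C_F$ be a finite cover such that $F(Y)/K(C)$ is Galois.
The cover \emph{descends} if $\Gal(F(Y)/K(C))\to\Gamma$ has a section.
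\end{definition}

The next two lemmas are essentially contained in \cite{DE} and \cite[\S2]{Br}.

\begin{lemma}\label{point}
If $K$ is perfect and $C(K)\ne\emptyset$, then every such cover descends.
\end{lemma}

\begin{proof}
If $K$ is finite, then $\Gamma$ is free.
Otherwise $C\cong\pp^1_K$ has a rational point outside the branch locus.
The stabilizer of a point of $Y$ above it maps isomorphically onto $\Gamma$.
\end{proof}

\begin{lemma}\label{pairs}
Suppose that $B$ is a conic with $B(K)=\emptyset$.
Let $H$ be an invariant subgroup, $Q=G/H$, and $\gamma$ the genus of $X/H$.
Then $p\ne2$, and the branch points of $X/H\to X/G$ form $s$ pairs, where the points of the $j$-th pair have the same ramification index $m_j$ and different exponent $d_j$. Thus
\begin{equation}\label{RH}
\gamma-1=|Q|\Big(-1+\sum_{j=1}^s\frac{d_j}{m_j}\Big).
\end{equation}
Here $d_j/m_j=1-1/m_j$ for a tame pair and $d_j/m_j>1$ for a wild pair.
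If $\gamma=0$, then $Q$ is cyclic of order prime to $p$.
\end{lemma}

\begin{proof}
By (C1), $p\neq2$ and every $\Gamma$-orbit in $B(F)$ has even length.
Since $H$ is invariant, the ramification data are constant on each orbit.
So \eqref{RH} is the Riemann--Hurwitz formula.
At a wild point $d_j\ge(m_j-1)+(p-1)>m_j$.
If $\gamma=0$, the sum is less than one.
Then either $s=0$ and $Q$ is trivial, or there is a single tame pair and $m_1=|Q|$.
\end{proof}

\subsection{Abelian covers of a conic}

In this subsection $K$ need not be perfect.
Let $Y\to\pp^1_F$ be a Galois cover with abelian group $A$ of order $n$ prime to $p$, unramified outside a nonempty set $D=\{P_1,\dots,P_r\}\subset\pp^1(F)$.
Fix a primitive $n$-th root of unity $\zeta$.
If the inertia group at $P_i$ has order $n_i$, let $g_i$ be its element which multiplies a local parameter above $P_i$ by $\zeta^{n/n_i}$, to first order.
Define $L$ from $\bg=(g_i)$ as in the Introduction; it does not depend on $\zeta$. Put
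\[
M=\{a\in\qq^r:\ a\cdot\one=0,\ a\cdot L\subseteq\zz\},\qquad M_0=\{a\in\zz^r:\ a\cdot\one=0\}.
\]
Let $V$ be the group of those $y\in F(Y)^*$ such that $y^n$ lies in $F(\pp^1)$ and has no zeros or poles outside $D$, and let $U=V\cap F(\pp^1)$.
Define $v:V\to\qq^r$ by ${\rm div}(y^n)=n\sum v_i(y)P_i$.

\begin{lemma}\label{kummer}
The $g_i$ generate $A$ and have sum zero.
The map $v$ has kernel $F^*$ and image $M$, and $U=v^{-1}(M_0)$.
Moreover $F(Y)=\bigoplus_{y\in V/U}F(\pp^1)\,y$.
\end{lemma}

\begin{proof}
By Kummer theory $F(Y)$ is a sum of one-dimensional eigenspaces over $F(\pp^1)$, one for each character of $A$.
For an eigenfunction $y$, the divisor of $y^n$ is divisible by $n$ outside $D$.
Divisors of degree zero on $\pp^1$ are principal, so each eigenspace meets $V$.
This gives the decomposition and $V/U\cong\Hom(A,\mu_n)$.
Clearly $\ker v=F^*$ and $v(U)=M_0$, whence $U=v^{-1}(M_0)$.

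A function $y\in V$ has order $n_iv_i(y)$ above $P_i$, so $g_i(y)=\zeta^{nv_i(y)}y$.
Hence every character kills $\sum g_i$, only the trivial character kills all the $g_i$, and $v(V)\subseteq M$.
Both $v(V)$ and $M$ contain $M_0$ with index $[\zz^r:L]=n$, so they are equal.
\end{proof}

Thus $F(Y)$ is obtained by adjoining $n$-th roots of the functions with divisors $n\sum a_iP_i$, $a\in M$.
In particular the cover is determined by $P_1,\dots,P_r$ and $L$, and the same $L$ gives a cover for any $r$ distinct points.

Now let $\pp^1_F=C_F$ for a conic $C$ over $K$.
Assume that $D$ is $\Gamma$-stable and that $F(Y)/K(C)$ is Galois.
The Galois group preserves $V$, so $\Gamma$ preserves $M$ and $L$.

\begin{proposition}\label{abelian}
The cover $Y\to C_F$ descends if and only if $\one\otimes[C]=0$ in $H^2(\Gamma,L\otimes F^*)$.
The image of this class in $H^2(\Gamma,\zz^r\otimes F^*)$ is always zero.
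\end{proposition}

\begin{proof}
Put $N=\zz^r/\zz\one$ and $N'=L/\zz\one$. These lattices are dual to $M_0$ and $M$.

\medskip\noindent\emph{Claim 1. The cover descends if and only if the action of $\Gamma$ on $U$ extends to a continuous action on the group $V$.}

A section gives such an action.
Conversely, given the action, set $\sigma(fy)=\sigma(f)\sigma(y)$ for $f\in F(C)$ and $y\in V$.
By Lemma \ref{kummer} this is well defined and extends additively to a field automorphism of $F(Y)$.
These automorphisms form a section.

\medskip
Choose a linear form $\ell_i$ vanishing at $P_i$, and put $s(a)=\prod\ell_i^{a_i}$ for $a\in M_0$.
The restriction map
\[
\pi:\ N'\otimes F^*=\Hom(M,F^*)\longrightarrow\Hom(M_0,F^*)=N\otimes F^*
\]
is onto, because $F^*$ is $n$-divisible.
Hence $s$ extends to a splitting $M\to V$ of $v$.
The action on $U$ is described by the cocycle $u$ with values in $N\otimes F^*$ such that
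\[
\sigma\big(s(\sigma^{-1}a)\big)=u_\sigma(a)\,s(a).
\]
By the same formula, its extensions to $V$ correspond to cocycles $u'$ with $\pi u'=u$.
Since $\pi$ is onto, coboundaries lift.
So the cover descends if and only if $[u]$ comes from $H^1(\Gamma,N'\otimes F^*)$.

\medskip\noindent\emph{Claim 2. The connecting map $\delta$ of $1\to F^*\to\zz^r\otimes F^*\to N\otimes F^*\to1$ sends $[u]$ to $[C]$.}

Lift the action of each $\sigma$ on $F(C)$ to a semilinear automorphism $\tilde\sigma$ of the space of linear forms, with matrix locally constant in $\sigma$.
Then $\tilde\sigma\tilde\tau=\beta_{\sigma,\tau}\widetilde{\sigma\tau}$, where $\beta$ represents $[C]$.
Write $\tilde\sigma(\ell_{\sigma^{-1}(i)})=\lambda_{\sigma,i}\ell_i$.
The cochain $\lambda_\sigma\in(F^*)^r$ lifts $u_\sigma$ and satisfies $\lambda_\sigma\cdot\sigma\lambda_\tau=\beta_{\sigma,\tau}\lambda_{\sigma\tau}$.
This proves the claim and the last assertion of the proposition.

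\medskip
By (H) the map $\delta$ is injective.
Therefore $[u]$ comes from $H^1(\Gamma,N'\otimes F^*)$ if and only if $[C]$ is in the image of the connecting map of
\[
1\to F^*\to L\otimes F^*\to N'\otimes F^*\to1 .
\]
By exactness this means $\one\otimes[C]=0$.
\end{proof}

\subsection{The case when $X/H$ has genus zero}

Suppose that $X/G$ has genus zero, and let $A=G/R$ be the largest abelian quotient of $G$ of order prime to $p$.
The generating vector $\bg$ and the lattice $L$ of $X$ are those of the cover $X/R\to X/G$, where $D$ is the whole branch locus of $X\to X/G$.

\begin{theorem}\label{main}
Let $H$ be an invariant abelian subgroup of $G$ such that $X/H$ has genus zero.
Then $X$ descends if and only if $\one\otimes[B]=0$ in $H^2(\Gamma,L\otimes F^*)$.
If $X$ does not descend, then $p\ne2$ and $G/H$ is cyclic of order prime to $p$.
\end{theorem}

\begin{proof}
If $B(K)\ne\emptyset$, then $[B]=0$ and $X$ descends by Lemma \ref{point}.
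Assume $B(K)=\emptyset$.
By Lemma \ref{pairs}, $p\ne2$ and $Q=G/H$ is cyclic of order $m$ prime to $p$.
In particular $R\subseteq H$.
By Proposition \ref{abelian}, $\one\otimes[B]=0$ if and only if $\cE/R\to\Gamma$ has a section.
This certainly holds if $X$ descends.

Conversely, take a section of $\cE/R\to\Gamma$.
It induces a section of $\cE/H\to\Gamma$; let $\cE_1\subseteq\cE$ be the preimage of its image.
Then $\cE_1$ is an extension of $\Gamma$ by $H$, and it suffices to show that its class $\xi\in H^2(\Gamma,H)$ is zero.

The fixed field of $\cE_1$ is the function field of a conic $C$ with $C_F=X/H$, and $C\to B$ has degree $m$.
Since $m[C]=[B]\ne0$, the integer $m$ is odd.
Let $H_2$ be the $2$-primary part of $H$ and $H'$ its part of odd order.
As $Q$ has odd order and is normal in $\cE/H$, there is a decomposition of $\cE/H$-modules
\[
H=H'\oplus J\oplus H_2^Q,\qquad J=[H_2,Q],\quad J^Q=0 .
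\]
We show that the three components of $\xi$ vanish.

The conic $C$ has a point over a quadratic extension, where $\xi$ becomes zero by Lemma \ref{point}.
Corestriction gives $2\xi=0$, so the component in $H'$ vanishes.

Next, $H^i(Q,J)=0$ for all $i\ge0$, so $H^2(\cE/H,J)=0$ by the Hochschild--Serre spectral sequence.
Since $\xi$ is pulled back from the class of $\cE$ in $H^2(\cE/H,H)$, its component in $J$ vanishes.

Finally, $G/(H'\oplus J)$ is a central extension of the cyclic group $Q$ by $H_2^Q$.
It is therefore abelian, of order prime to $p$, and so $R\subseteq H'\oplus J$.
By construction $\cE_1/R\to\Gamma$ has a section, so $\xi$ maps to zero in $H^2(\Gamma,H/R)$.
Hence the last component vanishes too.
\end{proof}

\subsection{Superelliptic curves}

For $n=2$ the following criterion is due to Lercier, Ritzenthaler and Sijsling \cite{LRS}.

\begin{corollary}\label{super}
Let $X$ be the curve $y^n=f(x)$, where $n\ge2$ is prime to $p$ and $f$ is separable of degree $d>2n$ divisible by $n$.
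Then $X$ descends if and only if either $B(K)\ne\emptyset$, or $|G|/n$ is odd and $d/n$ is even.
\end{corollary}

\begin{proof}
Let $H\cong C_n$ be the group acting on $y$, let $H_1$ be a conjugate of $H$ in $\cE$, and put $e=[H:H\cap H_1]$.
The curve $X/(H\cap H_1)$ is $z^e=f(x)$, of genus $(e-1)(d-2)/2$.
Its function field is the compositum of two rational subfields of index $e$, so its genus is at most $(e-1)^2$ by the Castelnuovo--Severi inequality.
As $d>2e$, we get $e=1$. Thus $H$ is invariant.

We may assume $B(K)=\emptyset$, so that $G/H$ is cyclic of order $m=|G|/n$.
A section of $\cE/H\to\Gamma$ gives a conic $C$ with $C_F=X/H$ and $m[C]=[B]\neq0$.
So there is no section if $m$ is even.
If $m$ is odd there is one, because the class of $\cE/H$ in $H^2(\Gamma,G/H)$ is killed by $m$ and, by Lemma \ref{point}, by $2$.

Now $X$ descends if and only if the cover $X\to C_F$ descends for some such $C$.
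The lattice of this cover is $L_H=\{x\in\zz^d: n\mid\sum x_i\}$.
The map $x\mapsto(x,\sum x_i/n)$ gives an exact sequence
\[
0\to L_H\to\zz^d\oplus\zz\to\zz\to0 .
\]
After tensoring with $F^*$, the first map is injective on $H^2$ by (H), and it sends $\one\otimes[C]$ to $(0,(d/n)[C])$.
By Proposition \ref{abelian}, the cover descends exactly when $d/n$ is even.
\end{proof}

\section{Classification by generating vectors}

\subsection{Balanced vectors}

Let $\bg=(g_1,\dots,g_r)$ be a vector of generators of a finite abelian group $A$, with sum zero, so that $A=\zz^r/L$.
Let $W\subseteq S_r$ be the stabilizer of $L$. It acts on $A$ by $wg_i=g_{w(i)}$.

Let $\cP$ be the free abelian group on the unordered pairs $(ij)$, with $i=j$ allowed.
These are the edges of the complete graph on $r$ vertices with a loop at each vertex.
Define $\partial:\cP\to\zz^r$ by $\partial(ij)=e_i+e_j$.

\begin{definition}
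The vector $\bg$ is \emph{balanced} if there is a $W$-invariant element $c=\sum_{i\le j}c_{ij}\otimes(ij)$ of $A\otimes\cP$ with
\[
\partial c=\sum_i g_i\otimes e_i\qquad\text{and}\qquad\sum_{i\le j}c_{ij}=0 .
\]
\end{definition}

This is the finite linear system of the Introduction.
It asks for invariant weights on the edges, of total zero, such that the vertex $i$ has weighted degree $g_i$.

\begin{proposition}\label{suff}
In the situation of Proposition \ref{abelian}, if $\bg$ is balanced then $\one\otimes[C]=0$.
\end{proposition}

\begin{proof}
The group $\Gamma$ acts on $\zz^r$ through $W$.
View $c$ as an equivariant map $\cP\to A$, with kernel $L'$.
The transpose $\partial^t:\zz^r\to\cP$ satisfies $c(\partial^te_i)=g_i$.
Since the $g_i$ generate $A$, the maps $x\mapsto(x,\partial^tx)$ and $(x,z)\mapsto\partial^tx-z$ form an exact sequence
\[
0\to L\to\zz^r\oplus L'\to\cP\to0 .
\]
By (H), the group $H^2(\Gamma,L\otimes F^*)$ injects into $H^2(\Gamma,(\zz^r\oplus L')\otimes F^*)$.
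The first component of $\one\otimes[C]$ is zero by Proposition \ref{abelian}.
Let $\omega\in\cP$ be the sum of all edges.
Then $\partial^t\one=2\omega$, and $\omega\in L'$ because the total weight is zero.
So the second component is $\omega\otimes2[C]=0$.
\end{proof}

\begin{lemma}\label{odd}
If $|A|$ is odd, or $W$ has an orbit $O$ of odd length, then $\bg$ is balanced.
\end{lemma}

\begin{proof}
In the first case take $c=\sum(g_i/2)\otimes(ii)$. In the second case take
\[
c=\sum_ig_i\otimes\Big(\sum_{j\in O}(ij)-\frac{|O|-1}2\,(ii)\Big).
\]
In both cases the required identities follow from $\sum g_i=0$.
\end{proof}

\begin{lemma}\label{graph}
Let $d\in\zz^r$ have even coordinate sum and be fixed by a subgroup $T\subseteq S_r$.
Then $d\in\partial(\cP^T)$.
\end{lemma}

\begin{proof}
Let $S$ be a Sylow $2$-subgroup of $T$.
If $S/S_0$ is an orbit of length greater than one, choose $S_1\subseteq S$ containing $S_0$ with index two.
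The fibres of $S/S_0\to S/S_1$ form an $S$-invariant perfect matching of the orbit.
So, modulo $\partial(\cP^S)$, the vector $d$ equals a vector of even sum supported on the fixed points of $S$.
Such a vector is an integer combination of the $e_i+e_j$ with $i,j$ fixed.
Hence $d\in\partial(\cP^S)$.

Taking the trace from $S$ to $T$ gives $[T:S]\,d\in\partial(\cP^T)$.
Also $2d=\partial\sum d_i(ii)$ lies in $\partial(\cP^T)$, and $[T:S]$ is odd.
\end{proof}

\subsection{The generic cover}

Let $k$ be an algebraically closed field whose characteristic does not divide $2n$, where $n=|A|$, and suppose $r\ge5$.
Let $\Pi=(\pp^1_k)^r$, and let $x,x_1,\dots,x_r$ be the coordinates on $\pp^1\times\Pi$.
Denote by $t,t_1,\dots,t_r$ their images under the M\"obius transformation taking $x_1,x_2,x_3$ to $\infty,0,1$.
The fields of ${\rm PGL}_2(k)$-invariant functions on $\Pi$ and on $\pp^1\times\Pi$ are $E=k(t_4,\dots,t_r)$ and $E(t)$.

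The group $W$ acts on both fields by permuting the $x_i$, and it acts faithfully on $E$ because $r\ge5$.
Put $K_0=E^W$.
Then $E(t)^W$ is the function field of a conic $C$ over $K_0$ with $C_E=\pp^1_E$.
The points $P_i:t=t_i$ correspond to the divisors $\Delta_i:x=x_i$, so $W$ permutes them in the given way.

Let $F_0$ be a separable closure of $E$.
The \emph{generic cover} is the cover $Y\to C_{F_0}$ with lattice $L$ at $P_1,\dots,P_r$.
Since $L$ is $W$-stable, $F_0(Y)/K_0(C)$ is Galois.

\begin{proposition}\label{nec}
If the generic cover descends, then $\bg$ is balanced.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the group of ${\rm PGL}_2(k)$-invariant divisors on $\Pi$, and let $\deg:\mathcal D\to\zz^r$ be the multidegree.

\medskip\noindent\emph{Claim 1. There is a $W$-homomorphism $\eta:\mathcal D\to\cP$ with $\partial\eta=\deg$.}

The group ${\rm PGL}_2(k)$ has no proper subgroup of finite index, so $\mathcal D$ is free on the invariant prime divisors.
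The equation of such a divisor is invariant under ${\rm SL}_2(k)$, since this group is perfect.
Applying $-I$ shows that its total degree is even.
Choose one prime divisor in each $W$-orbit, apply Lemma \ref{graph} to its multidegree and its stabilizer, and extend equivariantly.

\medskip
Fix a section, so that $\Gal(F_0/K_0)$ acts on $F_0(Y)$.
Let $V_E$ and $U_E$ be the invariants of $\Gal(F_0/E)$ in the groups $V$ and $U$ of \S1.2. They are $W$-modules.
For $a\in M$, the set $v^{-1}(a)\cup\{0\}$ is a line over $F_0$ on which $\Gal(F_0/E)$ acts semilinearly.
By Hilbert's Theorem 90 it has a nonzero invariant element.
Hence $v$ induces an isomorphism $V_E/U_E\cong M/M_0$.

\medskip\noindent\emph{Claim 2. There is a $W$-homomorphism $\psi:V_E\to\cP\otimes\qq$ with $\psi(U_E)\subseteq\cP$ and $\partial\psi=v$.}

A function $f\in U_E$ lies in $E(t)$, so it is an invariant rational function on $\pp^1\times\Pi$.
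Its divisor there has the form
\[
\sum_iv_i(f)\Delta_i-\pp^1\times\Theta(f),\qquad\Theta(f)\in\mathcal D .
\]
The map $\Theta$ is a $W$-homomorphism.
A principal divisor has multidegree zero, so $\deg\Theta(f)=v(f)$.
It remains to put $\psi(y)=\frac1n\eta(\Theta(y^n))$.

\medskip
The formula $\langle g_i,a\rangle=a_i\bmod\zz$ defines a perfect $W$-invariant pairing of $A$ with $M/M_0$.
By Claim 2, the coefficient of $(ij)$ in $\psi(y)$, taken modulo $\zz$, is a character of $V_E/U_E$.
So there is a unique $c_{ij}\in A$ with
\[
\langle c_{ij},v(y)\rangle=\psi(y)_{ij}\bmod\zz\qquad(y\in V_E).
\]
The element $c=\sum c_{ij}\otimes(ij)$ is invariant because $\psi$ is equivariant.
The identity $\partial\psi=v$ gives $\partial c=\sum g_i\otimes e_i$.
The same identity gives, in $\qq$,
\[
\sum_{i\le j}\psi(y)_{ij}=\frac12\sum_iv_i(y)=0 .
\]
Hence $\sum_{i\le j}c_{ij}=0$.
\end{proof}

\begin{theorem}\label{class}
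Suppose that $X/Z(G)$ has genus zero.
\begin{enumerate}
\item If $G$ is not abelian, or $p=2$, or $\bg$ is balanced, then $X$ descends.
\item If $G$ is abelian of order prime to $p$ and $\bg$ is not balanced, then over some extension of $F$ there is a curve which does not descend and has the same genus, automorphism group and generating vector as $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G/Z(G)$ is cyclic then $G$ is abelian.
So (1) follows from Theorem \ref{main} and Proposition \ref{suff}.

In (2) we have $A=G$.
By Lemma \ref{odd}, $|G|$ is even, so $p\ne2$, and all orbits of $W$ have even length.
Thus $r$ is even, and $r>2$ because $X$ has genus at least two.

Suppose $r=4$.
A Sylow $2$-subgroup of $W$ has no fixed point, so it contains a double transposition.
A double transposition of four points of $\pp^1$ is induced by a M\"obius transformation.
This transformation preserves $L$, so it lifts to an automorphism of $X$ outside $G$, which is absurd.
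Hence $r\ge6$.

Let $Y$ be the generic cover for $k=F$.
Normalize the branch points of $X$ to be $\infty,0,1,b_4,\dots,b_r$.
Since the covers are tame, the Kummer equations of $Y$ define, after normalization, a smooth proper curve over $F[[t_4-b_4,\dots,t_r-b_r]]$ with special fibre $X$ (Abhyankar's lemma).
Its automorphism scheme is finite and unramified, so $|\Aut(Y)|\le|\Aut(X)|$.
Thus $\Aut(Y)=G$.
It follows that $Y$ has field of moduli $K_0$ and that its extension \eqref{ext} is $\Gal(F_0(Y)/K_0(C))$.
This has no section by Proposition \ref{nec}.
\end{proof}

\subsection{Local fields and examples}

Over a local field the obstruction becomes a sum in a finite group.
For $K=\rr$ the next result identifies the pseudoreal curves among those of Theorem \ref{main}.

\begin{corollary}\label{local}
In Theorem \ref{main}, let $K$ be $\rr$ or a finite extension of $\qq_\ell$, and suppose $B(K)=\emptyset$.
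Let $T\subseteq W$ be the image of $\Gamma$, and choose an index $i(O)$ in each orbit $O$ of $T$.
Then $X$ descends if and only if
\[
\sum_O\frac{|O|}2\,g_{i(O)}\ \in\ \sum_{w\in T}(w-1)A .
\]
\end{corollary}

\begin{proof}
The orbits have even length by (C1).
Let $E/K$ be the extension with group $T$ generated by the branch points. It splits $B$.
Hence $[B]$ is $|T|/2$ times the fundamental class in $H^2(T,E^*)\cong\zz/|T|$.
By the Tate--Nakayama theorem \cite[Ch.~IX, \S8]{Se}, cup product with the fundamental class is an isomorphism
\[
L^T/{\rm Nm}(L)\longrightarrow H^2(T,L\otimes E^*),\qquad{\rm Nm}=\sum_{w\in T}w .
\]
The target injects into $H^2(\Gamma,L\otimes F^*)$ by Hilbert's Theorem 90.
So $X$ descends if and only if $\frac{|T|}2\one\in{\rm Nm}(L)$.

The vector $z=\sum_O\frac{|O|}2e_{i(O)}$ has norm $\frac{|T|}2\one$, so the condition reads $z\in L+\ker{\rm Nm}$.
Finally, the kernel of ${\rm Nm}$ on $\zz^r$ is generated by the vectors $(w-1)e_i$.
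\end{proof}

In the next two examples the signature is not in Singerman's list \cite{Si}.
So the general complex cover with the given vector has automorphism group exactly $A$.
We name each vertex by its entry in $\bg$.

\begin{example}
Let $A=\zz/8$ and $\bg=(1,3,5,7,2,6)$, so that the genus is $13$ and $W=(\zz/8)^*$.
Each ramification index occurs an even number of times, so the criterion of \cite{AQ} does not apply.
Join each odd vertex $u$ to the vertex $6u$ by an edge of weight $u$.
This shows that $\bg$ is balanced.
Hence every curve with this automorphism group and vector descends.
\end{example}

\begin{example}\label{67}
Let $A=\zz/24$ and $\bg=(1,5,7,11,2,10,14,22)$, so that the genus is $67$.
The group $W=\{1,5,7,11\}\subset(\zz/24)^*$ acts freely, with two orbits.

Consider any invariant weights.
An edge joining two distinct vertices of one orbit is fixed by some $w\ne1$. Its weight is then killed by $4$, $6$ or $10$, so it is even.
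Loops also contribute even amounts to the degrees.
The remaining edges form four orbits, each a perfect matching on which the parity of the weight is constant.
So all vertices have degrees of the same parity, and $\bg$ is not balanced.
By Theorem \ref{class}, some curve in characteristic zero with this group and vector does not descend.

However, the condition of Corollary \ref{local} holds for every $T\ne1$.
For $T=\langle5\rangle$ or $\langle11\rangle$ the sum can be taken to be $1+7+2+14=0$.
For $T=\langle7\rangle$ it is $1+11+2+10=0$.
For $T=W$ it is $2+4=(7-1)\cdot1$.
So there is no obstruction over $\rr$ or over an $\ell$-adic field.
In particular no such curve is pseudoreal.
\end{example}

\section{Quotients of positive genus and NEC groups}

In this section $Q=G/Z(G)$ and $\gamma$ is the genus of $X/Z(G)$.

\subsection{The index of the center}

Part (2) below is the analogue for $X/Z(G)$ of the bound of Bujalance, Conder and Costa \cite[Theorem 5.1]{BCC} for the automorphism group of a pseudoreal surface.

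\begin{theorem}\label{bound}
Suppose that $X$ does not descend.
\begin{enumerate}
\item If $\gamma=1$, then $Q$ is $C_a\times C_a$ with $a\ge1$, or $(C_a\times C_b)\rtimes C_2$ with $ab>1$ and $C_2$ acting by inversion.
\item If $\gamma\ge2$ and $|Q|$ is prime to $p$, then $|Q|\le6(\gamma-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that $X/G$ has positive genus.
If $\gamma\ge2$, the Riemann--Hurwitz formula gives $|Q|\le4(\gamma-1)$.
If $\gamma=1$, then $Q$ acts by translations, so $Q\cong C_a\times C_b$ with $a\mid b$.
Let $x,y\in G$ lift generators of the two factors.
Commutators are central, so $[x,y^a]=[x^a,y]=1$.
Hence $y^a$ is central and $b=a$.

Assume now that $X/G$ has genus zero.
Then $B(K)=\emptyset$ by Lemma \ref{point}, so \eqref{RH} applies.
In case (2) the sum $\sum(1-1/m_j)$ exceeds one, so it is at least $\frac12+\frac23$. This gives the bound.

In case (1) the sum in \eqref{RH} equals one, so $s=2$ and $m_1=m_2=2$.
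An element of $Q$ which is not a translation has a fixed point.
It therefore has order two and is of the form $z\mapsto c-z$.
So $Q\cong(C_a\times C_b)\rtimes C_2$, and $ab>1$ because $G/Z(G)$ cannot have order two.
\end{proof}

\subsection{Existence of pseudoreal surfaces}

A NEC group is a discrete cocompact group of isometries of the hyperbolic plane $\mathbb H$.
A NEC group $\Delta$ of signature $(h;-;[m_1,\dots,m_t])$ has the presentation
\[
\langle d_1,\dots,d_h,x_1,\dots,x_t:\ x_i^{m_i}=1,\ x_1\cdots x_td_1^2\cdots d_h^2=1\rangle .
\]
Its Fuchsian subgroup $\Delta^+$ has signature $(h-1;[m_1,m_1,\dots,m_t,m_t])$.
If $t\ge3$, the latter is not in Singerman's list \cite{Si}.
Then $\Delta$ can be chosen maximal, that is, not properly contained in another NEC group \cite[\S5.1]{BEGG}.

\begin{proposition}\label{real}
Let $Q$ be a finite group and $\gamma\ge0$.
There is a pseudoreal surface $X$ such that $G/Z(G)\cong Q$ and $X/Z(G)$ has genus $\gamma$ if and only if both of the following hold.
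\begin{enumerate}
\item[(a)] $Q\cong\tilde Q/Z(\tilde Q)$ for some finite group $\tilde Q$.
\item[(b)] $Q$ is the conformal subgroup, of index two, of a group $\bar Q$ of conformal and anticonformal automorphisms of a compact Riemann surface $Y$ of genus $\gamma$, and no element of $\bar Q\setminus Q$ has a fixed point.
\end{enumerate}
\end{proposition}

\begin{proof}
A surface is pseudoreal exactly when it has anticonformal automorphisms and none of them is an involution.
An anticonformal automorphism of finite order with a fixed point is an involution.
So if $X$ is pseudoreal, with full group $\Aut^\pm(X)$, then (b) holds for $Y=X/Z(G)$ and $\bar Q=\Aut^\pm(X)/Z(G)$. Condition (a) is clear.

Conversely, assume (a) and (b).
Then $Y/\bar Q$ is a closed non-orientable surface, say of genus $h$.
Remove from it $t\ge3$ points including all branch points.
The fundamental group of the complement is the free group
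\[
\Phi=\langle d_1,\dots,d_h,x_1,\dots,x_t:\ x_1\cdots x_td_1^2\cdots d_h^2=1\rangle .
\]
Let $\Phi^+$ be its orientation-preserving subgroup and $R$ the kernel of $\Phi\to\bar Q$, so that $\Phi^+/R=Q$.

Since $\Phi^+$ is free, the map $\Phi^+\to Q$ lifts to $\tilde Q$. Let $N_1$ be the kernel of the lift.
Its image generates $\tilde Q$ together with $Z(\tilde Q)$, so $\Phi^+/N_1$ has center $R/N_1$. Put
\[
N=N_1\cap d_1N_1d_1^{-1}\cap\Phi^4[\Phi,\Phi].
\]
This is a normal subgroup of finite index in $\Phi$, and $[R,\Phi^+]\subseteq N\subseteq N_1$.
Hence $\Phi^+/N$ has center $R/N$.

As $\Phi$ is free, its orientation character lifts to $\zz/4$, and the lift is trivial on $N$.
So $\Phi/N$ has no involution outside $\Phi^+/N$.
Each $x_i$ belongs to a basis of $\Phi$, so its order $m_i$ in $\Phi/N$ is at least four.

Choose a maximal NEC group $\Delta$ of signature $(h;-;[m_1,\dots,m_t])$.
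The kernel $\Lambda$ of the natural map $\Delta\to\Phi/N$ is a torsion-free Fuchsian group.
By maximality $X=\mathbb H/\Lambda$ has $\Aut^\pm(X)=\Phi/N$.
Thus $X$ is pseudoreal, $G=\Phi^+/N$ and $G/Z(G)=Q$.
The surface $X/Z(G)$ is the branched cover corresponding to $R$, so it is homeomorphic to $Y$.
\end{proof}

\begin{theorem}\label{sharp}
Every group in Theorem \ref{bound}{\rm(1)} occurs for a pseudoreal surface with $\gamma=1$.
For infinitely many $\gamma$ there is a pseudoreal surface with $|Q|=6(\gamma-1)$.
\end{theorem}

\begin{proof}
We check the conditions of Proposition \ref{real}.
The groups in (1) are the quotients by their centers of the Heisenberg group over $\zz/a$ and of $(C_{2a}\times C_{2b})\rtimes C_2$.

Let $Y=\cc/(a\zz+bi\zz)$, with $b=a$ in the first case.
Let $\bar Q$ be generated by the translations by $\zz[i]$ and by $z\mapsto\bar z+(1+i)/2$, together with $z\mapsto-z$ in the second case.
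Its conformal subgroup is $Q$.
Its anticonformal elements have the form $z\mapsto\pm\bar z+c$ with $c\in(1+i)/2+\zz[i]$.
They have no fixed points, because $z\mp\bar z$ is purely imaginary or real.

For the second assertion, let $\Delta$ have signature $(1;-;[2,3])$.
Let $\Lambda\subset\Delta^+$ be a torsion-free subgroup of finite index which is normal in $\Delta$.
For a prime $q$ not dividing $[\Delta:\Lambda]$, put $\Lambda_q=\Lambda^q[\Lambda,\Lambda]$.
Since $\Delta$ has no reflections, $\bar Q=\Delta/\Lambda_q$ acts on $Y=\mathbb H/\Lambda_q$ as required in (b).
The group $\Delta^+$ has signature $(0;[2,2,3,3])$, so $|Q|=6(\gamma-1)$.

Since $q\ge3$, the group $\Delta^+/\Lambda$ acts faithfully on $\Lambda/\Lambda_q=H_1(\mathbb H/\Lambda,\mathbb F_q)$.
Its order is prime to $q$ and the quotient surface is a sphere, so it has no nonzero invariants there.
Hence $Q$ has trivial center and (a) holds.
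Finally, $\gamma$ tends to infinity with $q$.
\end{proof}

\begin{thebibliography}{BEGG}

\bibitem[AQ]{AQ} M. Artebani and S. Quispe, \emph{Fields of moduli and fields of definition of odd signature curves}, Arch. Math. (Basel) \textbf{99} (2012), 333--344.

\bibitem[AQR]{AQR} M. Artebani, S. Quispe and C. Reyes, \emph{Automorphism groups of pseudoreal Riemann surfaces}, arXiv:1612.06810.

\bibitem[Br]{Br} G. Bresciani, \emph{The field of moduli of a divisor on a rational curve}, arXiv:2211.03438.

\bibitem[BVY]{BVY} G. Bresciani, A. Vistoli and T. Yang, \emph{Neutral representations of finite diagonalizable group schemes and fields of moduli}, arXiv:2603.21702.

\bibitem[BCC]{BCC} E. Bujalance, M. Conder and A. F. Costa, \emph{Pseudo-real Riemann surfaces and chiral regular maps}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3365--3376.

\bibitem[BEGG]{BEGG} E. Bujalance, J. J. Etayo, J. M. Gamboa and G. Gromadzki, \emph{Automorphism groups of compact bordered Klein surfaces}, Lecture Notes in Math. 1439, Springer, 1990.

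\bibitem[CS]{CS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. \textbf{54} (1987), 375--492.

\bibitem[DD]{DD} P. D\`ebes and J.-C. Douai, \emph{Algebraic covers: field of moduli versus field of definition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 303--338.

\bibitem[DE]{DE} P. D\`ebes and M. Emsalem, \emph{On fields of moduli of curves}, J. Algebra \textbf{211} (1999), 42--56.

\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[GV]{GV} S. Gorchinskiy and F. Viviani, \emph{A note on families of hyperelliptic curves}, arXiv:0802.0635.

\bibitem[HQ]{HQ} R. A. Hidalgo and S. Quispe, \emph{Fields of moduli of some special curves}, J. Pure Appl. Algebra \textbf{220} (2016), 55--60.

\bibitem[HS]{HS} R. A. Hidalgo and T. Shaska, \emph{On the field of moduli of superelliptic curves}, arXiv:1606.03160.

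\bibitem[Hu]{Hu} B. Huggins, \emph{Fields of moduli of hyperelliptic curves}, Math. Res. Lett. \textbf{14} (2007), 249--262.

\bibitem[Ko]{Ko} A. Kontogeorgis, \emph{Field of moduli versus field of definition for cyclic covers of the projective line}, J. Th\'eor. Nombres Bordeaux \textbf{21} (2009), 679--692.

\bibitem[KMR]{KMR} P. Kundu, J. Mukherjee and D. Raychaudhury, \emph{Tautological families of cyclic covers of projective spaces}, arXiv:2111.06043.

\bibitem[LRS]{LRS} R. Lercier, C. Ritzenthaler and J. Sijsling, \emph{Explicit Galois obstruction and descent for hyperelliptic curves with tamely cyclic reduced automorphism group}, Math. Comp. \textbf{85} (2016), 2011--2045.

\bibitem[MS]{MS} A. Merkurjev and F. Scavia, \emph{Galois representations modulo $p$ that do not lift modulo $p^2$}, preprint, 2024.

\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

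\bibitem[Si]{Si} D. Singerman, \emph{Finitely maximal Fuchsian groups}, J. London Math. Soc. (2) \textbf{6} (1972), 29--38.

\bibitem[We]{We} A. Weil, \emph{The field of definition of a variety}, Amer. J. Math. \textbf{78} (1956), 509--524.

\end{thebibliography}
\end{document}
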